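# Exact Asymptotics and Robustness of Feedback Policies for Adaptive Quantum-Enhanced Phase Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Machine-learned policies for adaptive interferometry raise or lower the control phase by a preset amount after each detection. Their performance has been assessed by power-law fits at small photon number $N$. We solve the underlying optimization problem as $N\to\infty$. With the sine state, the least Holevo variance is an explicit positive constant times $1/N$, even without noise. With the best symmetric input and no noise, it is asymptotic to $2^{4/3}\nu N^{-5/3}$, where $\nu\approx0.57$ is the least ground-state energy of Montgomery's quartic oscillator. We also construct a two-register policy that is told nothing about the noise. It attains the ultimate precision limit under any independent, identically distributed phase noise of nonzero visibility, and it is within a polylogarithmic factor of the Heisenberg limit when noise is absent.

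## I. Introduction

Quantum-enhanced metrology uses $N$ entangled particles to estimate a phase with variance of order $N^{-2\wp}$. The standard quantum limit (SQL) is $2\wp=1$, and the Heisenberg limit (HL) is $2\wp=2$. Adaptive schemes pursue the HL by detecting one particle at a time and adjusting a control phase according to a policy.

Two kinds of policy dominate work on single-pass interferometry. Berry and Wiseman introduced Bayesian feedback for the sine state [1]. Hentschel and Sanders introduced the much cheaper *logarithmic-search* policies, whose $N$ step sizes are learned [2]. Later work improved the learning algorithm [3], proposed an ansatz for the steps [4], and treated noisy unentangled sensors [5].

Palittapongarnpim and Sanders [6] compared the two kinds for $N\le100$ under four noise models. Without noise they fitted $2\wp=1.459$ for learned policies and $2\wp=1.957$ for Bayesian feedback. They also fitted exponents above the SQL at substantial noise levels, and they favoured the learned policies for their lower cost. Known dephasing bounds [7] imply that the noisy exponents cannot persist at large $N$. Those bounds do not say what a logarithmic-search policy achieves, or whether a cheap policy can be optimal for unknown noise.

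We answer both questions with proofs.

1. With the sine state, the best logarithmic-search policy has $2\wp=1$, even without noise. We find the exact prefactor for known and for uncertain noise (Theorem 1).
2. With the input optimized as well, the noiseless optimum is $2\wp=5/3$, again with an exact prefactor. A closed-form policy attains it (Theorem 2).
3. A policy with two registers is asymptotically optimal at every noise level simultaneously, and has $2\wp=2-o(1)$ without noise (Theorem 3).

Several ideas come from earlier work. Wiseman and Killip inferred the noise of adaptive homodyne measurements from coherent-state statistics [8], and our reduction is a two-mode version of their method. Knysh, Chen and Durkin described optimal probes as ground states of a Schrödinger operator [9]. The penalty for a mistuned step size is classical in stochastic approximation [10], as is its removal by averaging [11]. Step-size schedules for a spread of curvatures are studied in Ref. [12]. Near-Heisenberg or Heisenberg scaling is known with other resources, namely weak collective measurements [13], cascades of squeezed ensembles [14] and multiple passes [15]. Here we allow only one symmetric state, one pass and photon counting.

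## II. Background

This section specifies the scheme, the noise and the benchmark for robustness.

### A. Adaptive phase estimation

Each photon is a qubit whose states $|{\downarrow}\rangle,|{\uparrow}\rangle$ label the interferometer arms. The unknown phase $\phi$ is uniform on the circle and multiplies $|{\uparrow}\rangle$ by $e^{i\phi}$. The input is $\sum_{k=0}^Nc_k|k\rangle$, where $|k\rangle$ is the symmetric state with $k$ photons in arm $\uparrow$. In this basis the sine state is

$$c_k=\sqrt{\frac2{N+2}}\,\sin\frac{(k+1)\pi}{N+2}.$$

Detecting photon $m$ with control phase $\Phi_m$ measures $\sigma(\Phi_m)=ie^{i\Phi_m}|{\uparrow}\rangle\langle{\downarrow}|+\text{h.c.}$, with outcome $x_m=\pm1$. A policy chooses each $\Phi_m$ from earlier outcomes and finally returns an estimate $\tilde\phi$. The sharpness and the Holevo variance are

$$S=\big|\mathbb E\,e^{i(\tilde\phi-\phi)}\big|,\qquad V_{\rm H}=S^{-2}-1 .$$

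Thus $V_{\rm H}\ge2(1-S)$, and the ratio of the two sides tends to one as $S\to1$.

A logarithmic-search policy is specified by an arbitrary vector $\boldsymbol\Delta\in\mathbb R^N$:

$$\Phi_1=0,\qquad\Phi_{m+1}=\Phi_m+x_m\Delta_m,\qquad\tilde\phi=\Phi_{N+1}.\tag{1}$$

Up to the labelling of ports, this is the class searched in Refs. [2–6].

### B. Models of phase noise

Photon $m$ experiences the phase $\phi+\zeta_m$, where the $\zeta_m$ are independent with an arbitrary common distribution. The resulting channel depends only on $\mathbb E e^{i\zeta}$. The argument of this number shifts $\phi$ and leaves $S$ unchanged, so we set it to zero. Only the visibility

$$\eta=|\mathbb Ee^{i\zeta}|$$

remains, and outcome $x$ has measurement operator $[1+x\eta\sigma(\Phi)]/2$. This covers normal, random telegraph, skew-normal and log-normal noise. Throughout, $\eta\ge\eta_0$ for an arbitrary fixed $\eta_0>0$.

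### C. Imprecision limits

Let $T=\partial_\phi\ln P(\boldsymbol x|\phi)$ be the score of a record $\boldsymbol x$. For any function $\theta$ of the record, integration by parts over the circle gives

$$\mathbb E[T\sin(\theta-\phi)]=\mathbb E\cos(\theta-\phi).\tag{2}$$

Take $\theta=\tilde\phi$ plus the constant that makes the right-hand side equal to $S$. The Cauchy–Schwarz inequality gives $S^2\le(1-S^2)\mathbb ET^2$, a circular van Trees inequality [16]. For $\eta<1$, the Fisher information of every $N$-qubit input and every measurement is at most $N\eta^2/(1-\eta^2)$ [7]. Hence every scheme satisfies

$$V_{\rm H}\ge\frac{1-\eta^2}{\eta^2N}.\tag{3}$$

We write $\ell=\ln N$. A quantity is *negligible* if it is $O(N^{-a})$ for every $a$.

## III. Approach

We first express the performance on an entangled input through the performance on unentangled probes. We then bound the latter from below and above.

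### A. Reduction to unentangled probes

Let $\Pi_{\boldsymbol x}$ be the measurement operator of the full record, and let $A=\sum_{\boldsymbol x}e^{i\tilde\phi(\boldsymbol x)}\Pi_{\boldsymbol x}$. Then $\|A\|\le1$. Averaging over $\phi$ gives

$$\mathbb Ee^{i(\tilde\phi-\phi)}=\sum_k\bar c_kc_{k+1}H_k,\qquad H_k=\langle k|A|k+1\rangle .$$

For $c_k\ge0$, put $c_{-1}=c_{N+1}=0$ and $\mathcal K=\sum_k(c_{k+1}-c_k)^2$. Then

$$2-2\,\mathbb E\cos(\tilde\phi-\phi)=\mathcal K+\sum_kc_kc_{k+1}\varepsilon_k,\qquad\varepsilon_k=2-2\operatorname{Re}H_k\in[0,4].\tag{4}$$

Now run the same policy on the probe $(\sqrt{1-p}\,|{\downarrow}\rangle+\sqrt p\,|{\uparrow}\rangle)^{\otimes N}$. Its amplitudes satisfy $\beta_k^2=\binom Nkp^k(1-p)^{N-k}$. Define

$$z=1-2p,\qquad v=\sqrt{1-z^2},\qquad u=\eta v,\qquad\delta_m=\Phi_m-\phi .$$

Given $\phi$ and the past, outcome $x_m$ has probability $(1-x_mu\sin\delta_m)/2$. Therefore $\xi_m=x_m+u\sin\delta_m$ is a martingale difference, and

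$$T=\sum_m\frac{u\,\xi_m\cos\delta_m}{1-u^2\sin^2\delta_m}.\tag{5}$$

Each term has conditional variance $u^2\cos^2\delta_m/(1-u^2\sin^2\delta_m)\le u^2$.

Let $R(u)$ and $R_0(z)$ denote the left-hand side of (4) and $\mathcal K$, respectively, for this probe. With $w_k=\beta_k\beta_{k+1}$, Eq. (4) becomes

$$W(z):=R(u)-R_0(z)=\sum_kw_k\varepsilon_k\ \ge0 .\tag{6}$$

For a policy (1), the $H_k$ are real. Indeed, reversing all outcomes reverses all control phases, and $\overline{\sigma(\Phi)}=-\sigma(-\Phi)$, so $\bar A=A$. For these policies define, on the unentangled probe,

$$C_m=\mathbb E\cos\delta_m,\qquad q_m=1-C_m^2 .$$

Since $2-2|C|\ge1-C^2$, for either sign $\omega=\pm1$ we have

$$\sum_kw_k(2-2\omega H_k)\ge q_{N+1}-R_0 .\tag{7}$$

**Lemma 1.** As $Nv^2\to\infty$, $R_0=(Nv^2)^{-1}+O\big((Nv^2)^{-2}\big)$.

*Proof.* Let $j$ be binomial with variance $\Sigma=Nv^2/4$, and put $X=(j-Np)/\Sigma$. Then

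$$Y:=\frac{\beta_{j+1}^2}{\beta_j^2}=\frac{1-pX}{1+(1-p)(X+\Sigma^{-1})},\qquad R_0=\mathbb E(\sqrt Y-1)^2+(1-p)^N .$$

The event $|X|>1/2$ contributes an amount exponentially small in $\Sigma$. Off this event,

$$(\sqrt Y-1)^2=X^2/4+a_1X^3+a_2X/\Sigma+O(X^4+\Sigma^{-2}),$$

with bounded deterministic coefficients $a_1,a_2$. Now use $\mathbb EX=0$, $\mathbb EX^2=1/\Sigma$ and $\mathbb EX^3,\mathbb EX^4=O(\Sigma^{-2})$. ∎

Call $|k-Np|\le\ell\sqrt N$ the *window*. We use three facts about $w_k$.

- By Hoeffding's inequality, terms outside the window contribute negligibly to $\sum_kw_k$.
- Since $(N+1)\beta_k^2$ is a beta density in $p$, we have $\int w_k\,dp\le1/(N+1)$.
- If $\min(k,N-k)\ge N^{3/5}$, then $w_k=(1+o(1))\beta_k^2$ in the window. Its integral over the window is therefore $(1+o(1))/N$.

Let $\mathbb E_z$ denote the average over the density $\cos^2(\pi z/2)$ on $[-1,1]$.

**Lemma 2.** The following hold uniformly over policies and over $\eta$.

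(a) For the sine state,
$$2(1-S)\le(1+o(1))\,\mathbb E_z[W;\,v\ge N^{-1/5}]+o(1/N).$$

(b) For the sine state, a policy (1) and fixed $b>0$, up to a negligible term,
$$2(1-S)\ge(1-o(1))\,\mathbb E_z[q_{N+1}-R_0;\,b\le v\le1-b].$$

(c) Let $f\ge0$ be piecewise $C^1$, continuous and supported in $[-B,B]$, with $\int f^2=1$. Let $N^{-1/6}\le h=o(1)$. For the input $c_k\propto f\big((1-2k/N)/h\big)$,
$$2(1-S)\le\frac{4+o(1)}{N^2h^2}\int f'^2+\int_{-B-1}^{B+1}\big(f(t)^2+o(1)\big)W(ht)\,dt .$$

*Proof.* For the sine state, $\mathcal K=O(N^{-2})$, and indices with $\min(k,N-k)<N^{3/5}$ have total weight $O(N^{-6/5})$. For all other indices,

$$c_kc_{k+1}=(1+o(1))\int_{\rm window}2\sin^2(\pi p)\,w_k\,dp .$$

These windows lie in $v\ge N^{-1/5}$. Multiplying by $\varepsilon_k\ge0$, summing and using (4) and (6) proves (a).

For (b), choose $\omega$ so that $S=\omega\sum c_kc_{k+1}H_k$. Use the same relation with the nonnegative numbers $2-2\omega H_k$, and apply (7).

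For (c), the argument $t=z/h$ varies by $o(1)$ across a window, and $c_kc_{k+1}=2(f(t)^2+o(1))/(Nh)$. The sum $\mathcal K$ is a Riemann sum for the first term. The proof of (a) then applies. ∎

### B. Lower bounds for logarithmic search

The next two lemmas hold for all real steps, however large or irregular. Write $s_m=|\sin\Delta_m|$ and

$$e_m=\big(|C_m|s_m-uq_m|\cos\Delta_m|\big)^2 .$$

**Lemma 3.** For every policy (1),

$$q_m\ge\frac1{1+u^2(m-1)},\qquad q_{m+1}\ge q_m-u^2q_m^2+e_m .\tag{8}$$

Consequently,

$$q_{m+1}\ge s_m^2+(1-2us_m-2s_m^2)q_m,\qquad q_{m+1}\ge(1-u^2)s_m^2/8 .\tag{9}$$

*Proof.* We have $\mathbb E\sin^2\delta_m\le q_m$. Equations (2) and (5), applied to the first $m-1$ outcomes, give $C_m^2\le u^2(m-1)q_m$. This is the first claim.

The update rule gives the exact relation

$$C_{m+1}=C_m\cos\Delta_m+u\sin\Delta_m\,\mathbb E\sin^2\delta_m .$$

Hence

$$C_{m+1}^2\le(|C_m||\cos\Delta_m|+uq_ms_m)^2=C_m^2+u^2q_m^2-e_m,$$

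which is the second claim.

Expanding $e_m$ gives the first inequality in (9). If $q_m\le s_m/8$, that inequality gives $q_{m+1}\ge s_m^2/2$. Otherwise (8) gives $q_{m+1}\ge(1-u^2)s_m/8$. ∎

The following lemma says that a policy can be tuned to only one value of $u$.

**Lemma 4.** Fix $b\in(0,1/2)$, and let $\bar a$ be the average of $ms_m$ over $J=\{m:bN<m\le N\}$. There are $\chi_1,\chi_2>0$, depending only on $b$, such that for large $N$,

$$nq_{N+1}-1\ge\min\{(1-2b)(u\bar a-1)^2,\chi_1\}-\chi_2/n$$

whenever $n:=u^2N\ge N^{4/5}$ and $1-u^2\ge N^{-2/3}$.

*Proof.* Put $g_m=1/q_m$ and $d_m=1+u^2(m-1)-g_m$. By (8), $d_m\ge0$. With $D=d_{N+1}/n$ we have $nq_{N+1}-1\ge D-2/n$. We may therefore assume $D\le\chi_1\le b/4$.

Define

$$\tilde g_m=\frac1{q_m-u^2q_m^2}=g_m+\frac{u^2}{1-u^2q_m}.$$

By (8), $\tilde g_m-g_{m+1}\ge g_{m+1}^2e_m$. If $g_m<2$, this forces $g_{m+1}\le2+N^{2/3}$. If $g_m\ge2$, it gives $g_{m+1}\le g_m+2$ and

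$$d_{m+1}-d_m\ge g_{m+1}^2e_m-2u^2/g_m .\tag{10}$$

Suppose that $m\in J$ and $d_{m+1}\le Dn+8/b$. Then $g_{m+1}\ge bn/2>2+N^{2/3}$. It follows that $g_m\ge bn/4$, so the last term of (10) is at most $8/(bN)$. Backward induction from $m=N$ now gives

$$d_m\le nD'\quad(m\in J),\qquad\sum_{m\in J}g_{m+1}^2e_m\le nD',\qquad D':=D+\frac8{bn}.$$

In particular, on $J$,

$$g_m=u^2m(1+O(D')),\qquad g_{m+1}/g_m=1+O(D'),\qquad|C_m|=1+O(D').$$

Also $u(1-|\cos\Delta_m|)\le us_m\le u^2ms_m/(bn)$. Substituting these estimates in $e_m$ yields

$$g_{m+1}\sqrt{e_m}\ge u\big[(1-O(D'))\,|ums_m-1|-O(D')\big].$$

Average this over $J$, and apply Cauchy–Schwarz with $|J|\ge(1-b)N$:

$$\sqrt{D'/(1-b)}\ge(1-O(D'))\,|u\bar a-1|-O(D').$$

For small enough $\chi_1$ and large $N$, this implies $D'\ge(1-2b)(u\bar a-1)^2$. ∎

### C. Upper bounds for logarithmic search

The control phase can start near the unstable point $\delta=\pi$. An initial run of constant steps removes this difficulty. Write

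$$y_m=1-\cos\delta_m,\qquad R_m=2\,\mathbb Ey_m,\qquad Q_m=\mathbb Ey_m^2 .$$

**Lemma 5.** Suppose that $0\le\Delta_m\le\gamma$ for all $m$, that $\Delta_m=\gamma$ for $m\le m_0=\lceil5/\gamma^2\rceil$, and that $\gamma\ell^2/u\to0$. For $m>m_0$ we have $R_m=O(\gamma/u)$ and $Q_m=O(\gamma^2/u^2)$. Up to negligible terms, we also have $Q_m\le o(1)R_m$ and

$$R_{m+1}\le\Delta_m^2+(1-2u\sin\Delta_m)R_m+2u\Delta_mQ_m,\tag{11}$$

$$Q_{m+1}\le\Delta_m^4+2\Delta_m^2R_m+\big(1-(4-o(1))u\Delta_m\big)Q_m .\tag{12}$$

*Proof.* Dropping indices, one step is

$$y'=y+(1-\cos\Delta)\cos\delta+x\sin\delta\sin\Delta .\tag{13}$$

Put $\Lambda=u/\sin\gamma$, $a=\Lambda\sin\Delta\le u$ and $a'=\Lambda(1-\cos\Delta)$. Hoeffding's lemma gives

$$\mathbb E[e^{\Lambda y'}|\delta]\le e^{\Lambda y}\exp\!\big(a'\cos\delta-\tfrac12au\sin^2\delta\big).$$

The last exponent is convex in $y$. It is at most $-a'$ at $y=2$ and at $y=y_*:=4\tan(\Delta/2)/u\le1$, and hence between these points. For $y<y_*$, it is at most $a'$, and $\Lambda y\le3$. Therefore

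$$\mathbb Ee^{\Lambda y'}-3e^3\le e^{-a'}\big(\mathbb Ee^{\Lambda y}-3e^3\big).$$

Initially $\mathbb Ee^{\Lambda y}\le e^{2\Lambda}$, and $m_0(1-\cos\gamma)\ge2$. Thus $\mathbb Ee^{\Lambda y_m}\le3e^3+1$ for all $m>m_0$. This proves the moment bounds. It also shows that $y_m\le\gamma\ell^2/u=o(1)$ except with negligible probability, which gives $Q_m\le o(1)R_m$.

Taking the expectation of (13), with $\sin^2\delta=y(2-y)$, gives (11). Squaring (13) gives

$$\mathbb E[y'^2|\delta]\le y^2-2u\sin\Delta\,(2-y)y^2+4\Delta^2y+\Delta^4,$$

and (12) follows. ∎

## IV. Results

We treat logarithmic search with the sine state, then logarithmic search with an optimized input, and then a policy that needs no knowledge of the noise. The section ends with their costs.

### A. Logarithmic search with the sine state

Let $\eta$ be drawn from any distribution on $[\eta_0,1]$. The policy may depend on this distribution but not on the value drawn. A point mass describes known noise. Define

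$$G(t)=\big(\mathbb E_\eta\mathbb E_z\,e^{-2\eta vt}\big)^{1/2},\qquad\kappa=\Big(\int_0^\infty G(t)\,dt\Big)^2,\qquad\lambda=\mathbb E_zv^{-2}.$$

**Theorem 1.** For the sine state,

$$\inf_{\boldsymbol\Delta}\mathbb E_\eta V_{\rm H}=\frac{\kappa-\lambda+o(1)}N,\qquad\lambda\,\mathbb E_\eta\eta^{-2}<\kappa<\infty .$$

In particular, $\kappa-\lambda>0$ even when $\eta=1$.

*Proof.* The density of $v$ is $O(v^5)$ near zero. Hence $G(t)=O(t^{-3})$, and $\kappa$ and $\lambda$ are finite. Minkowski's integral inequality gives $\kappa\ge\mathbb E(\eta v)^{-2}$. The inequality is strict because $\eta v$ is not constant.

*Lower bound.* Fix $b>0$ and $B>0$. Define $G_b$ like $G$, but with the average restricted to $b\le v\le1-b$. Put $t_m=\sum_{j>m}s_j$ and $\mathcal M=\{m\ge1:t_m\le B\}$.

Suppose first that some $m\in\mathcal M$ has $s_m>N^{-1/3}$, and take the last such $m$. The two inequalities (9) give $q_{N+1}\ge be^{-3B}N^{-2/3}/8$ throughout the restricted range. This is much larger than $1/N$.

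Otherwise, iterate the first inequality in (9) over $\mathcal M$. If $t_0\le B$, then $q_1=1$ gives $q_{N+1}\ge e^{-3B}$. If $t_0>B$, we obtain

$$q_{N+1}\ge(1-o(1))\sum_{m\in\mathcal M}s_m^2e^{-2ut_m}.$$

The intervals $[t_m,t_m+s_m]$ cover $[0,B]$, and $G_b$ decreases. Averaging and applying Cauchy–Schwarz, we find

$$\mathbb E[q_{N+1};\,b\le v\le1-b]\ge\frac{1-o(1)}N\Big(\sum_{m\in\mathcal M}s_mG_b(t_m)\Big)^2\ge\frac{1-o(1)}N\Big(\int_0^BG_b\Big)^2 .$$

Apply Lemmas 1 and 2(b), and then let $B\to\infty$ and $b\to0$.

*Upper bound.* Fix $b\in(0,1/2)$. Put $\tilde G(t)=G((1-b)t)$, $I=\int_0^\infty\tilde G=\sqrt\kappa/(1-b)$ and $\gamma=N^{-1/4}$. Starting from $t_N=0$, define the steps backwards by

$$\Delta_m=\min\Big\{\gamma,\ \frac{(1+b)I}{N\tilde G(t_m)}\Big\},\qquad t_{m-1}=t_m+\Delta_m .$$

As $\tilde G$ decreases from one, $\sum_m\Delta_m\tilde G(t_m)\le I+\gamma$. At most $(1+o(1))N/(1+b)$ steps can therefore be smaller than $\gamma$, and these are the last steps. So the first $bN/3$ steps equal $\gamma$.

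Lemma 5 applies uniformly for $v\ge N^{-1/5}$. Up to negligible terms it gives

$$R_{m+1}\le\Delta_m^2+e^{-2(1-b)u\Delta_m}R_m .$$

The contribution of $R_{m_0+1}$ is negligible because $t_{m_0}\ge bN^{3/4}/4$. Hence, up to a negligible term,

$$R(u)\le\sum_m\Delta_m^2e^{-2(1-b)ut_m}.$$

This is $O(\gamma/u)=o(1)$ uniformly, so $S\to1$ uniformly in $\eta$. Its average is at most $\sum_m\Delta_m^2\tilde G(t_m)^2\le(1+b)^2I^2/N$. Apply Lemmas 1 and 2(a), and let $b\to0$. ∎

### B. Logarithmic search with the optimal input

Let $\nu$ be the minimum over $\alpha\in\mathbb R$ of the lowest eigenvalue of the Montgomery operator $-d^2/dt^2+(t^2/2-\alpha)^2$. This minimum is attained and positive, and its published numerical value is $\nu\approx0.57$ [17]. Rescaling $t$ by $2^{1/3}$ shows that

$$2^{4/3}\nu=\inf_{\alpha,\ \|f\|_2=1}\int\big[4f'^2+(t^2/2-\alpha)^2f^2\big]\,dt .\tag{14}$$

**Theorem 2.** The infimum of $V_{\rm H}$ over all symmetric inputs and all policies (1) is

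$$\big(2^{4/3}\nu+o(1)\big)N^{-5/3}\quad\text{if }\eta=1,$$

and

$$(1+o(1))\frac{1-\eta^2}{\eta^2N}\quad\text{if }\eta<1\text{ is fixed and known.}$$

*Proof of the upper bounds.* Fix $\alpha$ and a profile $f$ as in Lemma 2(c), with $h=N^{-1/6}$. Put

$$\bar u=\eta(1-\alpha N^{-1/3}),\qquad n_0=\lceil N^{1/10}\rceil,\qquad\gamma=\frac1{\bar un_0}.$$

Use $m_0=\lceil5/\gamma^2\rceil$ steps of size $\gamma$, followed by

$$\Delta=\frac1{\bar un},\qquad n=n_0,n_0+1,\dots\tag{15}$$

We index the later steps by $n$.

For $z=ht$ with $t$ bounded, $\mu:=u/\bar u=1+O(N^{-1/3})$. By induction, Lemma 5 gives first $R_n=O(1/n)$ and then $Q_n=O(1/n^2)$. Equation (11) becomes

$$R_{n+1}\le(1-2\mu/n)R_n+(\bar un)^{-2}+O(n^{-3}).$$

Put $F=1/[\bar u(2u-\bar u)]$. The difference $R_n-F/n$ obeys the same inequality without the term $(\bar un)^{-2}$. Since $N^{|\mu-1|}=O(1)$, iteration bounds this difference above by $O((n_0+\ell)/n^2)$. The final index is $N-O(N^{1/5})$, so

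$$R(u)\le\frac1{u^2N}+\frac{(u-\bar u)^2}{u^2\bar u(2u-\bar u)N}+O(N^{-9/5}).$$

For $\eta=1$, Lemma 1 then gives

$$W(ht)\le N^{-5/3}\big[(t^2/2-\alpha)^2+o(1)\big].$$

By Lemma 2(c), $\limsup N^{5/3}V_{\rm H}$ is at most the integral in (14). Take the infimum over $f$ and $\alpha$; compactly supported nonnegative profiles suffice to approach it.

For $\eta<1$, we get $W\le(1+o(1))(1-\eta^2)/(\eta^2N)$. Together with (3), this proves the second statement.

*Proof of the lower bound for $\eta=1$.* Sharpness is convex in the state, so pure inputs suffice. In this proof, $c_k$ denotes the modulus of the amplitude, $\omega_k=\pm1$ is the sign of $H_k$, and $\varepsilon_k=2-2|H_k|$. Then

$$V_{\rm H}\ge\mathcal K+\sum_kc_kc_{k+1}\varepsilon_k .\tag{16}$$

We may assume $V_{\rm H}=O(N^{-5/3})$. This implies

$$\max_kc_k^2\le\sum_k|c_{k+1}^2-c_k^2|\le2\sqrt{\mathcal K}=O(N^{-5/6}).\tag{17}$$

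**Step 1: sign changes are costly.** Without noise the measurement is projective. So $A$ is unitary and commutes with the first photon's observable $\hat X=\sigma(0)$. Moreover,

$$\|A|k+1\rangle-\omega_k|k\rangle\|^2=\varepsilon_k,\qquad X_k:=\langle k|\hat X|k+1\rangle=-\frac iN\sqrt{(k+1)(N-k)} .$$

From $X_{k+1}=\langle k+1|A^\dagger\hat XA|k+2\rangle$ we obtain

$$|X_{k+1}-\omega_k\omega_{k+1}X_k|\le\sqrt{\varepsilon_k}+\sqrt{\varepsilon_{k+1}} .$$

If $\omega_k\ne\omega_{k+1}$, it follows that $\varepsilon_k+\varepsilon_{k+1}\ge|X_k|^2/2$.

**Step 2: division into cells.** Divide the indices into cells $\mathcal I$ of $L=\lceil N^{2/3}\rceil$ consecutive values. Let $P_{\mathcal I}$ and $\mathcal K_{\mathcal I}$ be the parts of $\sum c_k^2$ and $\mathcal K$ with $k\in\mathcal I$.

Discard cells within $2N^{4/5}$ of $0$, $N/2$ or $N$. Their total weight is $o(1)$ by (17). Also discard cells with $\mathcal K_{\mathcal I}>P_{\mathcal I}/(L\ell)^2$. Their weight is at most $(L\ell)^2\mathcal K=o(1)$.

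In a retained cell, $c_k$ varies by at most $\sqrt{L\mathcal K_{\mathcal I}}$, so $c_kc_{k+1}=(1+o(1))P_{\mathcal I}/L$. The cell therefore contributes $(1+o(1))P_{\mathcal I}\bar\varepsilon_{\mathcal I}$ to the sum in (16), where $\bar\varepsilon_{\mathcal I}$ is the cell average of $\varepsilon_k$.

Fix $b\in(0,1/2)$, and take $\bar a$ from Lemma 4. Identifying $k$ with $z=1-2k/N$, we claim that

$$\bar\varepsilon_{\mathcal I}\ge\frac{1-o(1)}N\,\min_{z\in\mathcal I}\,\min\{(1-2b)(v\bar a-1)^2,\chi_1\}-O(N^{-9/5}).\tag{18}$$

If $\omega_k$ changes within the cell, Step 1 gives $\bar\varepsilon_{\mathcal I}\ge N^{-1/5}/(2L)\gg1/N$, which proves the claim.

Otherwise, take any $p$ whose window lies inside the cell. Equation (7) gives $\sum_{k\in\mathcal I}w_k\varepsilon_k\ge q_{N+1}-R_0$, up to a negligible term. Lemmas 1 and 4 apply because $Nv^2\ge N^{4/5}$ and $z^2\ge N^{-2/3}$. Using $v\le1$ and the nonnegativity of the sum, they yield

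$$\sum_{k\in\mathcal I}w_k\varepsilon_k\ge N^{-1}\min\{(1-2b)(v\bar a-1)^2,\chi_1\}-O(N^{-9/5}).$$

These values of $p$ fill an interval of length $(1-o(1))L/N$. Integrating over it, with $\int w_k\,dp\le1/(N+1)$, proves (18).

**Step 3: locating $\bar a$.** Let $\Omega=\{z:|v\bar a-1|<BN^{-1/3}\}$. If the constant $B$ is large enough, (16) and (18) force the cells that meet $\Omega$ to carry weight at least $1/2$. By (17), the interval $\Omega\cap[0,1]$ then has length at least a constant times $N^{-1/6}$.

Since $\Omega$ is nonempty, $\bar a\ge1/2$, and so $z^2$ varies by only $O(N^{-1/3})$ on $\Omega$. These two facts imply $z=O(N^{-1/6})$ on $\Omega$. Consequently $\bar a=1+\alpha_NN^{-1/3}$ with $\alpha_N$ bounded. Pass to a subsequence on which $\alpha_N\to\alpha$.

**Step 4: continuum limit.** Put $t=N^{1/6}z$. For each fixed $B'$,

$$\min\{N^{2/3}(v\bar a-1)^2,B'\}-U(t)\to0,\qquad U(t)=\min\{(t^2/2-\alpha)^2,B'\}.$$

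The convergence is uniform on bounded $t$ by Taylor expansion, and then for all $z$ by monotonicity of $v$ in $|z|$.

Let $f_N$ be the piecewise linear interpolation of $c_k/\sqrt{2N^{-5/6}}$ in the variable $t$. Then $\|f_N\|_2\to1$ and $N^{5/3}\mathcal K=4\int f_N'^2$. The function $U$ is bounded and Lipschitz, and the cells have width $o(1)$ in $t$. Thus (16) and (18) give

$$N^{5/3}V_{\rm H}\ge(1-2b)\int\big(4f_N'^2+Uf_N^2\big)\,dt-o(1).$$

As $B'\to\infty$, the ground-state energy with potential $U$ increases to that of the untruncated potential. Indeed, near-minimizers are bounded in $H^1$ and tight, so they have an $L^2$ limit. The untruncated energy is at least (14). Letting $b\to0$ completes the proof. ∎

A Gaussian input is nearly optimal. If $f^2$ is the standard normal density and $\alpha=1/2$, the integral in (14) equals $3/2$, compared with $2^{4/3}\nu\approx1.44$.

### C. Optimal precision for unknown noise

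The following policy stores a running mean $\theta_m$ of the control phases and a count difference $Z_m$.

Put $m_0=2\lceil\ell^6/2\rceil$. Measure $m_0/2$ photons at $\Phi=0$ and $m_0/2$ at $\Phi=\pi/2$, obtaining outcome sums $Z'$ and $Z''$. Set $\theta_{m_0}=\arg(-Z''+iZ')$ and $Z_{m_0}=0$. For $m_0\le m<N$, with $\tau_m=\min\{m,N+m_0-m\}$, use

$$\Phi_{m+1}=\theta_m+\frac{\ell Z_m}{\tau_m},\qquad\theta_{m+1}=\theta_m+\frac{\Phi_{m+1}-\theta_m}{m+1},\qquad Z_{m+1}=Z_m+x_{m+1}.\tag{19}$$

Return $\tilde\phi=\theta_N$. The input is a narrowed sine state, given by Lemma 2(c) with $h=1/\ell$ and $f(t)=\cos(\pi t/2)$ on $[-1,1]$. Neither the input nor the policy depends on the noise or on $\eta_0$.

**Theorem 3.** Uniformly over all phase-noise distributions with $\eta\ge\eta_0$, this scheme has

$$V_{\rm H}\le(1+o(1))\frac{1-\eta^2}{\eta^2N}+O\!\Big(\frac{\ln^8N}{N^2}\Big).$$

*Proof.* By Lemmas 1 and 2(c), it suffices to show that, uniformly for $u\ge\eta_0/2$,

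$$R(u)\le\frac1{u^2N}+O(\ell^8/N^2).\tag{20}$$

Choose the representative of $\phi$ nearest to $\theta_{m_0}$. Put $r_m=\theta_m-\phi$ and $M_m=\sum_{m_0<i\le m}\xi_i$. By the Hoeffding and Azuma inequalities, except with negligible probability,

$$|r_{m_0}|\le\ell/\sqrt{m_0},\qquad|M_j-M_i|\le\ell\sqrt{j-i}\quad\text{for all }m_0\le i<j\le N .$$

On this event we prove by induction that

$$|Z_m|\le\ell\sqrt{\tau_m},\qquad|r_m|\le\frac{4\ell}{u\sqrt m}.\tag{21}$$

These bounds hold at $m_0$. Whenever they hold,

$$|\delta_{m+1}|\le2\ell^2/\sqrt{\tau_m}\le2/\ell .\tag{22}$$

Assume (21) for indices below $m$, and suppose that $Z_m>\ell\sqrt{\tau_m}$. The negative case is symmetric. Let $j<m$ be the last index with $Z_j\le\ell\sqrt{\tau_j}/2$, and put $n=m-j-1$. For $j<i<m$, Eqs. (19), (21) and (22) give $\sin\delta_{i+1}\ge\ell^2/(4\sqrt{\tau_i})$. Hence

$$Z_m\le\tfrac12\ell\sqrt{\tau_j}+1+\ell\sqrt n-\tfrac14u\ell^2\sum_{j<i<m}\tau_i^{-1/2}.$$

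We also have $\sqrt{\tau_j}\le\sqrt{\tau_m}+1+\sum_{j<i<m}\tau_i^{-1/2}$ and $\tau_i\le\tau_m+n$. For large $N$ it follows that

$$\tfrac12\sqrt{\tau_m}<1+\sqrt n-\frac{u\ell}5\,\frac n{\sqrt{\tau_m+n}} .$$

If $n\le\tau_m/16$, the right-hand side is at most $1+\sqrt{\tau_m}/4$. If $n>\tau_m/16$, it is at most one. Both cases contradict $\tau_m\ge m_0$, so the bound on $Z_m$ holds.

Summing (19) and using $x_i=\xi_i-u\sin\delta_i$ gives the identity

$$um\,r_m=um_0r_{m_0}+M_m-Z_m+u\sum_{m_0<i\le m}(\delta_i-\sin\delta_i).$$

By (22), the last sum is $O(\ell^3)$. This proves the bound on $r_m$ and completes the induction. At $m=N$, where $\tau_N=m_0$, the identity gives

$$uNr_N=M_N+O(\ell^4).\tag{23}$$

We next compare $M_N$ with the score (5). For $i>m_0$, the increments of $T/u-M_N$ have conditional variance $O(\delta_i^4)$ when (22) holds, and bounded conditional variance always. The first $m_0$ terms contribute at most $m_0$. Using (22) again, we obtain

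$$\mathbb E(T/u-M_N)^2=O(\ell^6),\qquad\mathbb ET^2\ge u^2\big(N-O(\ell^6)\big).$$

With (21) and (23), the first estimate implies

$$\mathbb E\Big(\sin r_N-\frac T{u^2N}\Big)^2=O(\ell^8/N^2).$$

Expand the square and use (2):

$$\mathbb E\sin^2r_N=O(\ell^8/N^2)+\frac{2\,\mathbb E\cos r_N}{u^2N}-\frac{\mathbb ET^2}{u^4N^2}\le\frac1{u^2N}+O(\ell^8/N^2).$$

Finally, $R=\mathbb E\sin^2r_N+\mathbb E(1-\cos r_N)^2$, and the last term is $O(\ell^4/N^2)$ by (21). This proves (20). ∎

### D. Power-law scaling and costs

Table I compares the proved exponents with the fits of Ref. [6].

**Table I.** Variance exponent $2\wp$.

| Setting | Fit for $N\le100$ [6] | Proved as $N\to\infty$ |
|---|---|---|
| Logarithmic search, sine state, no noise | 1.459 | $1$ |
| Logarithmic search, best input, no noise | not studied | $5/3$ |
| Feedback using the whole record, no noise | 1.957 (Bayesian) | $2-o(1)$ for policy (19) |
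| Fixed phase noise | 0.92 to 1.53 | $1$, with optimal prefactor |

Table II uses the cost model of Ref. [6], in which storing a number and performing an arithmetic operation each have unit cost. Policies (15) and (19) are closed formulas in the photon index, so they need no training and no stored table.

**Table II.** Resource costs. The first two columns are from Ref. [6].

| Cost | Learned | Bayesian | Policies (15) and (19) |
|---|---|---|---|
| Design time | $O(N^6)$ | none | none |
| Policy space | $O(N)$ | $O(N^2)$ | $O(1)$ |
| Implementation time | $O(N)$ | $O(N^3)$ | $O(N)$ |

## V. Discussion

We explain the origin of the exponents and then state what the results mean for robustness and policy selection.

### A. Origin of the power laws

The photon-number difference between the arms determines the fringe contrast $v$. A strongly entangled input is a superposition of many such contrasts. Logarithmic search is efficient only when its steps are close to $1/(\eta vm)$, so it can serve only one of them.

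The sine state has a spread in $v$ of order one, which costs a variance of order $1/N$. An input of width $h$ in $z$ reduces this cost to order $h^4/N$, but has intrinsic variance of order $1/(Nh)^2$. Balancing the two gives $h=N^{-1/6}$ and the exponent $5/3$.

For the sine state, $v$ has variance below $0.01$, as follows from $\mathbb E_zv=\pi/4+J_1(\pi)/2$ and $\mathbb E_zv^2=2/3+2/\pi^2$. This suggests that the $1/N$ term is too small to dominate at the simulated photon numbers. We have not located the crossover.

### B. Robustness of policies

By (3), no policy has an asymptotic exponent above the SQL at fixed $\eta<1$. The meaningful test of robustness is therefore whether the prefactor in (3) is attained without knowledge of the noise.

Logarithmic search with the sine state fails this test even for known noise, because $\kappa>\lambda/\eta^2$ and $\lambda>1$. Uncertain noise costs strictly more. By Minkowski's inequality, $\kappa$ for a nondegenerate distribution of $\eta$ exceeds the average of its known-noise values.

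Policy (19) passes the test for every noise distribution with nonzero visibility. It drives the count difference almost to zero, and (23) then makes the estimate efficient whatever the contrast is.

### C. Choosing a policy

When the noise is known, the closed formula (15) with the input of Theorem 2 is asymptotically as good as any learned logarithmic-search policy with any symmetric input. When the noise is unknown, or a noiseless exponent above $5/3$ is required, policy (19) provides the guarantee at the same order of cost.

These conclusions are asymptotic. The logarithmic powers in (19) were chosen to simplify the proof and make that policy applicable only at very large $N$. We claim no improvement over trained policies at $N\le100$. We have not analysed Bayesian feedback, photon loss or correlated noise.

## VI. Conclusion

We have determined the optimal asymptotic variance of the policy class used in machine-learned adaptive interferometry. With the sine state it has SQL scaling, so the fitted noiseless exponents near $1.46$ cannot persist. With an optimized input, the exact noiseless exponent is $5/3$, and no training is required to attain it. A running mean and one counter suffice to reach the ultimate limit under unknown phase noise, while approaching the HL up to logarithmic factors in its absence. The best precision available from a finite window of past outcomes remains to be determined.
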